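\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An elementary counterexample for positive currents]{An elementary counterexample to the Hodge conjecture for positive currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babaee and Huh disproved Demailly's Hodge conjecture for strongly positive currents by constructing an extremal tropical current on a toric fourfold. We give a short proof of their theorem in which the fourfold is $(\mathbb{P}^1)^4$. Our current is a sum of eight products of averaged holomorphic discs. Every strongly positive closed current carried by its support has the same cohomology class up to a scalar, and this class violates the Hodge index inequality. The proof needs no extremality theorem and no tropical or toric theory. It also gives smooth counterexamples on $(\mathbb{P}^1)^n$ in every dimension and codimension greater than one.
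\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of the theorem of Babaee and Huh \cite{BH} that a strongly positive closed current with integral class need not be a limit of effective cycles. We begin with the terminology, for which our reference is \cite[Chapters I and III]{DemaillyBook}.

Let $X$ be a smooth complex projective variety. A \emph{$(p,p)$-dimensional current} on $X$ is a continuous linear functional $\varphi \mapsto \langle \mathscr{T},\varphi\rangle$ on smooth $(p,p)$-forms, and \emph{weak convergence} means convergence on each form. A $(p,p)$-form is \emph{positive} when it restricts to a nonnegative volume form on every complex tangent $p$-plane, and a current is \emph{strongly positive} when it is nonnegative on positive forms. The basic example is the current $[Z]$ of integration over a $p$-dimensional subvariety $Z$. The cohomology class of a closed current $\mathscr{T}$ is written $\{\mathscr{T}\}$.

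In \cite{DemaillyHodge}, Demailly considered the following statement, proved it in codimension one, and showed that it implies the Hodge conjecture for $X$.
\begin{enumerate}
\item[($\mathrm{HC}^+$)] Every $(p,p)$-dimensional strongly positive closed current on $X$ whose class is a real linear combination of integral Hodge classes is a weak limit of positive linear combinations of currents $[Z]$.
\end{enumerate}
Babaee and Huh found that $\mathrm{HC}^+$ is false \cite[Theorem 1.1]{BH}:

\begin{theorem}\label{Main-Intro}
On some smooth projective toric variety $X$ of dimension $4$, one can find a strongly positive closed current $\mathscr{T}$ of bidimension $(2,2)$ such that
\begin{enumerate}[(1)]
\item the class $\{\mathscr{T}\}$ belongs to $H^4(X,\mathbb{Z})/\mathrm{tors} \,\cap\, H^{2,2}(X)$, and
\item no sequence of currents $\mathscr{T}_i=\sum_j \lambda_{ij}[Z_{ij}]$, with real numbers $\lambda_{ij}\ge 0$ and algebraic surfaces $Z_{ij}\subseteq X$, converges weakly to $\mathscr{T}$.
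\end{enumerate}
\end{theorem}

We prove this in Theorem \ref{Main}, with $X=(\mathbb{P}^1)^4$.

The proof in \cite{BH} builds on the tropical currents of \cite{Babaee}. It establishes their extremality by Fourier analysis and the support theorems, extends them to toric varieties by the Skoda--El Mir theorem, and computes their classes through wedge products of singular currents. Milman's converse to the Krein--Milman theorem, applied as in \cite{DemaillyHodge}, then shows that an approximable extremal current obeys the Hodge index theorem. The counterexample comes from a fan whose $14\times 14$ intersection matrix has the wrong signature, and $X$ is obtained from that fan by completion and toric resolution. Adiprasito and Babaee \cite{AB} constructed other fans, in every dimension and codimension greater than one, by perturbing a double cover of a balanced graph. They pass from fans to currents using the results of \cite{BH}, and the recent account \cite[Section 2.5]{BabaeeLorentzian} takes the same route. A union of two planes can already have the wrong signature, see for example \cite[Proposition 4.2]{CidRuiz}, but its tropical current is an average of algebraic cycles and is not a counterexample.

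From \cite{BH} we keep the idea that the obstruction should be the Hodge index theorem, applied to a limit of irreducible surfaces. We avoid the rest of the theory in two ways. First, the current need not be shown to be extremal: it suffices that its support determine its \emph{cohomology class} up to a scalar. Second, we use a new example, for which this can be read off from the row and column sums of a $4\times 4$ matrix.

In Section \ref{SectionConstruction}, we define four positive currents $\mathscr{P}_0,\ldots,\mathscr{P}_3$ on $\mathbb{P}^1\times\mathbb{P}^1$ that have the same boundary up to an alternating sign. They are averages of holomorphic discs, like the currents of \cite{DemaillyHodge, Babaee}. The counterexample is
\[
\mathscr{T}=\sum_{k\in\mathbb{Z}/4}\mathscr{P}_k\times(\mathscr{P}_k+\mathscr{P}_{k+1}).
\]
The pattern of its eight terms is that of the Popescu--Rohrlich box \cite{PR}, the standard example of a non-signalling correlation that is not a mixture of product correlations. The pattern is also an $8$-cycle doubly covering a $4$-cycle, and in this respect it resembles the construction in \cite{AB}.

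In Section \ref{SectionClass}, we compute cohomology classes. Let $x_1,y_1,x_2,y_2$ be the coordinates of $(\mathbb{P}^1)^4$, and let $a_i$ and $b_i$ be the classes of the fibers of $x_i$ and $y_i$.

\begin{theorem}\label{Class-Intro}
The class of $\mathscr{T}$ is
\[
\gamma:=3a_1a_2+4a_1b_2+4b_1a_2+8b_1b_2,
\]
and the class of any $(2,2)$-dimensional strongly positive closed current with support in $\supp\mathscr{T}$ is a real multiple of $\gamma$.
\end{theorem}

In Section \ref{SectionLast}, we observe that $\gamma$ violates the Hodge index inequality and deduce Theorem \ref{Main-Intro}. (The classes of irreducible surfaces in $(\mathbb{P}^1)^4$ are determined up to scaling in \cite{HHMWW}; we need only the classical inequality.) That inequality and the mass bound for positive currents, both stated in Section \ref{Tools}, are all that we use beyond de Rham theory and the calculus of currents. We close with Corollary \ref{Smooth}, which recovers \cite[Theorem C]{AB} with smooth currents on $(\mathbb{P}^1)^n$.

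\section{Construction of the current}\label{SectionConstruction}

\subsection{}

Let $Q=\mathbb{P}^1\times\mathbb{P}^1$, with coordinates $x,y\in\mathbb{C}\cup\{\infty\}$, and consider the two hemispheres $D_+=\{|x|\le 1\}$ and $D_-=\{|x|\ge 1\}$ of $\mathbb{P}^1$. For $n\in\{-1,0,1\}$, we average the rotated graphs of $x^n$ over a hemisphere:
\[
\mathscr{G}_n^{\pm}:=\frac{1}{2\pi}\int_0^{2\pi}\Big[\big\{(x,e^{it}x^n)\mid x\in D_\pm\big\}\Big]\,dt .
\]
We define four $(1,1)$-dimensional currents $\mathscr{P}_k$ on $Q$, indexed by $k\in\mathbb{Z}/4$, and list their supports $K_k$:
\begin{align*}
\mathscr{P}_0&:=2\mathscr{G}_0^+, & K_0&=\big\{|x|\le 1,\ |y|=1\big\},\\
\mathscr{P}_1&:=2\mathscr{G}_0^-, & K_1&=\big\{|x|\ge 1,\ |y|=1\big\},\\
\mathscr{P}_2&:=\mathscr{G}_1^++\mathscr{G}_{-1}^+, & K_2&=\big\{|x|\le 1,\ |y|=|x|^{\pm1}\big\},\\
\mathscr{P}_3&:=\mathscr{G}_1^-+\mathscr{G}_{-1}^-, & K_3&=\big\{|x|\ge 1,\ |y|=|x|^{\pm1}\big\}.
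\end{align*}

\begin{lemma}\label{Boundary}
For every $k$, we have $d\mathscr{P}_k=(-1)^k\,d\mathscr{P}_0$.
\end{lemma}

\begin{proof}
Let $\eta$ be a smooth $1$-form on $Q$, and let $g\,ds+h\,dt$ be its restriction to the torus of points $(e^{is},e^{it})$. The graph of $e^{it}x^n$ over $D_\pm$ is bounded by the circle $s\mapsto(e^{is},e^{i(t+ns)})$, taken with the sign $\pm$. Stokes' theorem and a translation in $t$ give
\[
\langle\mathscr{G}_n^\pm,d\eta\rangle
=\pm\frac{1}{2\pi}\iint (g+nh)(s,t+ns)\,ds\,dt
=\pm\frac{1}{2\pi}\iint (g+nh)(s,t)\,ds\,dt .
\]
In each $\mathscr{P}_k$ the two values of $n$ add up to zero, so $\langle\mathscr{P}_k,d\eta\rangle=\frac{(-1)^k}{\pi}\iint g\,ds\,dt$.
\end{proof}

\subsection{}

From now on $X=Q\times Q=(\mathbb{P}^1)^4$, with coordinates $(x_1,y_1,x_2,y_2)$. The symbol $\times$ denotes the exterior product on $X$ of two currents, or of two forms, on $Q$.

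\begin{definition}
We define a $(2,2)$-dimensional current on $X$ and a compact subset of $X$ by
\[
\mathscr{T}:=\sum_{k\in\mathbb{Z}/4}\mathscr{P}_k\times(\mathscr{P}_k+\mathscr{P}_{k+1}),
\qquad
K:=\bigcup_{k\in\mathbb{Z}/4}K_k\times(K_k\cup K_{k+1}).
\]
\end{definition}

\begin{proposition}\label{Closed}
The current $\mathscr{T}$ is strongly positive and closed, with support $K$.
\end{proposition}

\begin{proof}
Each $\mathscr{P}_k\times\mathscr{P}_l$ is a sum of averages of integration currents over holomorphically embedded bidiscs. It is therefore strongly positive, and its support is $K_k\times K_l$. By Lemma \ref{Boundary}, the currents $\mathscr{P}_k+\mathscr{P}_{k+1}$ are closed, and
\[
d\mathscr{T}=\sum_k d\mathscr{P}_k\times(\mathscr{P}_k+\mathscr{P}_{k+1})
=d\mathscr{P}_0\times\sum_k(-1)^k(\mathscr{P}_k+\mathscr{P}_{k+1})=0. \qedhere
\]
\end{proof}

\section{Closed currents supported on $K$}\label{SectionClass}

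\subsection{}

The integral cohomology ring of $X$ is $\mathbb{Z}[a_1,b_1,a_2,b_2]/(a_1^2,b_1^2,a_2^2,b_2^2)$. In this section we prove the following form of Theorem \ref{Class-Intro}.

\begin{theorem}\label{Class}
If $\mathscr{S}$ is a $(2,2)$-dimensional real closed current on $X$ with measure coefficients and with support in $K$, then $\{\mathscr{S}\}$ is a real multiple of
\[
\gamma=3a_1a_2+4a_1b_2+4b_1a_2+8b_1b_2 .
\]
Moreover, $\{\mathscr{T}\}=\gamma$.
\end{theorem}

We first construct test forms that distinguish the four sets $K_k$. Choose a smooth, real, rotation invariant $2$-form $\theta_+$ on $\mathbb{P}^1$ with integral $1$ and with support in $\{0<|z|<1/2\}$. Let $\theta_-$ be its pullback under $z\mapsto 1/z$, and put $\theta:=\theta_++\theta_-$. We write $\theta(x)$ for the pullback of $\theta$ by the coordinate $x$, and similarly for the other forms and coordinates.

Let $\chi$ be the characteristic function of $\{1/2<|y|<2\}\subseteq Q$. The four forms
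\[
\theta_0:=\chi\,\theta_+(x),\quad
\theta_1:=\chi\,\theta_-(x),\quad
\theta_2:=(1-\chi)\,\theta_+(x),\quad
\theta_3:=(1-\chi)\,\theta_-(x)
\]
have sum $\theta(x)$. They are smooth and closed on the open set
\[
U:=\big\{(x,y)\in Q \mid x\notin\supp\theta \ \text{ or }\ |y|\notin\{1/2,2\}\big\},
\]
since near each point of $U$ either $\theta_+(x)$ and $\theta_-(x)$ vanish or $\chi$ is constant. We use the normalization $dd^c=\frac{i}{\pi}\partial\bar\partial$.

\begin{lemma}\label{Forms}
The set $L:=K_0\cup K_1\cup K_2\cup K_3$ is contained in $U$, and the following hold.
\begin{enumerate}[(1)]
\item If $k\neq l$, then $\theta_k$ vanishes near $K_l$.
\item The form $\theta_0-\theta_1+\theta_2-\theta_3$ is exact.
\item Near each point of $L$, we can write $\theta(y)-\theta_2-\theta_3=dd^c u$ with a smooth function $u$ that vanishes on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x,y)\in K_l$. If $x\notin\supp\theta$, then the point lies in $U$ and all the $\theta_k$ vanish near it. If $x\in\supp\theta$, then $|y|=1$ for $l=0,1$ and $|y|\notin[1/2,2]$ for $l=2,3$. So the point again lies in $U$, and near it $\chi=1$ for $l=0,1$ and $\chi=0$ for $l=2,3$. In addition, $\theta_-(x)$ vanishes near the point for even $l$, and $\theta_+(x)$ for odd $l$. This proves the inclusion and (1).

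The form in (2) is the pullback by $x$ of $\theta_+-\theta_-$, which has integral zero on $\mathbb{P}^1$ and hence is exact.

For (3), let $(x,y)\in L$, and recall that $\theta$ is invariant under rotations and under $z\mapsto 1/z$. If $y\notin\supp\theta$, then either $|y|=1$ or $x\notin\supp\theta$. In both cases $\theta(y)$, $\theta_2$, and $\theta_3$ vanish near the point, and we take $u=0$. If $y\in\supp\theta$, then near the point we have $\theta_2+\theta_3=\theta(x)$, and $L$ is given by $|y|=|x|^\epsilon$ for a single sign $\epsilon=\pm1$. The logarithmic potential $v(z)=\int\log|z-\zeta|\,\theta(\zeta)$ is smooth and rotation invariant on $\mathbb{C}$, with $dd^cv=\theta$. We take $u=v(y)-v(x^\epsilon)$.
\end{proof}

\subsection{}

We now evaluate $\mathscr{S}$ on products of these forms.

\begin{proof}[Proof of Theorem \ref{Class}]
The current $\mathscr{S}$ is closed and has compact support in $U\times U$. It can therefore be paired with any smooth form on $U\times U$, and it annihilates the exact ones. Consider the real numbers
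\[
m_{kl}:=\langle\mathscr{S},\theta_k\times\theta_l\rangle,\qquad k,l\in\mathbb{Z}/4 .
\]
By Lemma \ref{Forms}(1) and the definition of $K$, we have $m_{kl}=0$ unless $l=k$ or $l=k+1$. By Lemma \ref{Forms}(2), the alternating sum of each row and of each column of $(m_{kl})$ is zero, since the product of an exact form and a closed form is exact. Thus $m_{kk}=m_{k,k+1}=m_{k+1,k+1}$ for all $k$, and
\[
(m_{kl})_{0\le k,l\le 3}=m
\begin{pmatrix}
1&1&0&0\\
0&1&1&0\\
0&0&1&1\\
1&0&0&1
\end{pmatrix}
\qquad\text{for some } m\in\mathbb{R}.
\]

Let $u$ be a local function from Lemma \ref{Forms}(3), pulled back from either factor of $X$. It vanishes on the support of $\mathscr{S}$, and $\mathscr{S}$ has measure coefficients, so $u\mathscr{S}=0$. As $\partial\mathscr{S}=\bar\partial\mathscr{S}=0$, it follows that
\[
dd^cu\wedge\mathscr{S}=dd^c(u\mathscr{S})=0 .
\]
Hence, in a wedge product with $\mathscr{S}$, we may replace $\theta(y)$ by $\theta_2+\theta_3$ on either factor. The forms $\theta(x_i)$ and $\theta(y_i)$ represent $2a_i$ and $2b_i$, so summing entries of the matrix gives
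\begin{align*}
4\,a_1a_2\cdot\{\mathscr{S}\}&=\sum_{k}\sum_{l} m_{kl}=8m, &
4\,a_1b_2\cdot\{\mathscr{S}\}&=\sum_{k}\sum_{l=2,3} m_{kl}=4m,\\
4\,b_1a_2\cdot\{\mathscr{S}\}&=\sum_{k=2,3}\sum_{l} m_{kl}=4m, &
4\,b_1b_2\cdot\{\mathscr{S}\}&=\sum_{k=2,3}\sum_{l=2,3} m_{kl}=3m.
\end{align*}
Also $a_ib_i\cdot\{\mathscr{S}\}=0$ for $i=1,2$, because $\theta(x)\wedge(\theta_2+\theta_3)=0$. By Poincar\'e duality, these six numbers show that $\{\mathscr{S}\}=\frac{m}{4}\gamma$. For $\mathscr{S}=\mathscr{T}$, we have $m=m_{00}=\langle\mathscr{P}_0,\theta_0\rangle^2=4$.
\end{proof}

\section{Failure of the strongly positive Hodge conjecture}\label{SectionLast}

\subsection{}

By Proposition \ref{Closed} and Theorem \ref{Class}, the current $\mathscr{T}$ on the toric fourfold $X=(\mathbb{P}^1)^4$ is strongly positive and closed, and its class $\gamma$ is integral of type $(2,2)$. Theorem \ref{Main-Intro} is therefore a consequence of the following statement.

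\begin{theorem}\label{Main}
There is a smooth real $(2,2)$-form $\varphi$ on $X$ such that
\[
\langle\mathscr{T},\varphi\rangle<0
\qquad\text{and}\qquad
\int_Z\varphi\ge 0 \ \text{ for every algebraic surface } Z\subseteq X .
\]
In particular, $\mathscr{T}$ is not a weak limit of nonnegative linear combinations of integration currents over algebraic surfaces.
\end{theorem}

\subsection{}\label{Tools}

Fix a K\"ahler form $\omega$ on $X$. We use two classical facts.
\begin{enumerate}[(A)]
\item The coefficients of a $(2,2)$-dimensional strongly positive current $\mathscr{S}$ are measures, locally dominated by a fixed multiple of the positive measure $\mathscr{S}\wedge\omega^2$ \cite[Section III.1]{DemaillyBook}. Consequently $\mathscr{S}$ and $\mathscr{S}\wedge\omega^2$ have the same support, and every sequence of such currents with $\langle\mathscr{S}_i,\omega^2\rangle=1$ has a weakly convergent subsequence.
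\item If $\alpha$ and $\beta$ are nef divisor classes on $X$ and $Z\subseteq X$ is an irreducible surface, then the Hodge index inequality holds \cite[Theorem 1.6.1]{Lazarsfeld}:
\[
(\alpha\beta\cdot Z)^2\ge(\alpha^2\cdot Z)(\beta^2\cdot Z).
\]
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Main}]
Choose a smooth function $f\ge 0$ on $X$ whose zero set is exactly $K$, and let
\[
\delta:=\inf_Z\ \frac{\int_Z f\omega^2}{\int_Z\omega^2},
\]
where $Z$ runs over the irreducible surfaces in $X$. The form $\varphi:=(f-\delta)\,\omega^2$ has nonnegative integral over every irreducible surface, hence over every surface, and $\langle\mathscr{T},\varphi\rangle=-\delta\langle\mathscr{T},\omega^2\rangle$. It remains to show that $\delta>0$.

Suppose that $\delta=0$, and let $Z_i$ be a minimizing sequence. By (A), a subsequence of the currents $[Z_i]/\int_{Z_i}\omega^2$ converges weakly to a strongly positive closed current $\mathscr{S}$ with
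\[
\langle\mathscr{S},f\omega^2\rangle=0
\qquad\text{and}\qquad
\langle\mathscr{S},\omega^2\rangle=1 .
\]
The first equality and (A) show that $\mathscr{S}$ is supported in $K$, so $\{\mathscr{S}\}=c\gamma$ for a real number $c$ by Theorem \ref{Class}. The second shows that $c\neq0$.

The inequality in (B) is homogeneous in the class of $Z$ and is preserved under limits. It therefore holds for $c\gamma$, and so for $\gamma$. But the nef classes $\alpha=a_1+a_2$ and $\beta=b_1+b_2$ satisfy
\[
\alpha\beta\cdot\gamma=8,\qquad \alpha^2\cdot\gamma=16,\qquad \beta^2\cdot\gamma=6,
\]
and $8^2<16\cdot 6$. This contradiction proves Theorem \ref{Main}, and with it Theorem \ref{Main-Intro}.
\end{proof}

\subsection{}

The form $\varphi$ also gives smooth and higher-dimensional examples.

\begin{corollary}\label{Smooth}
For $2\le p\le n-2$, there is a smooth $(p,p)$-dimensional strongly positive closed current on $(\mathbb{P}^1)^n$ with integral class that is not a weak limit of nonnegative linear combinations of integration currents over subvarieties.
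\end{corollary}

\begin{proof}
Write $(\mathbb{P}^1)^n=X\times Y\times Y'$ with $Y=(\mathbb{P}^1)^{p-2}$ and $Y'=(\mathbb{P}^1)^{n-p-2}$, and let $\nu$ be a volume form of total mass $1$ on $Y$. Omitting pullbacks from the notation, set
\[
\mathscr{T}':=\mathscr{T}\times[Y]\times[\mathrm{pt}],\qquad \varphi':=\varphi\wedge\nu .
\]
Then $\langle\mathscr{T}',\varphi'\rangle=\langle\mathscr{T},\varphi\rangle<0$. If $Z$ is a $p$-dimensional subvariety, its fiber $Z_t$ over a general point $t\in Y$ is empty or a surface, and pushes forward to an effective, possibly zero, $2$-cycle on $X$. By Fubini's theorem,
\[
\int_Z\varphi'=\int_{t\in Y}\Big(\int_{Z_t}\varphi\Big)\,\nu(t)\ge0 .
\]

Let $\rho$ be a smooth, compactly supported probability density on the connected group $\mathrm{PGL}_2(\mathbb{C})^n$, and put $\mathscr{T}'_\rho:=\int g_*\mathscr{T}'\,\rho(g)\,dg$. This current is strongly positive and closed, and has the same integral class as $\mathscr{T}'$. Its iterated Lie derivatives along the vector fields of the action are obtained by differentiating $\rho$, so they all have measure coefficients. Since these vector fields span every tangent space, $\mathscr{T}'_\rho$ is smooth. If $\rho$ is supported close enough to the identity, then $\langle\mathscr{T}'_\rho,\varphi'\rangle<0$, and $\mathscr{T}'_\rho$ is the required current.
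\end{proof}

\end{document}
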